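\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\fff}{\mathrm{I}}
\newcommand{\sff}{\mathrm{II}}
\newcommand{\tff}{\mathrm{III}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cnt}{\mathrm{CNT}}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{fact}[Def]{Fact}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\numberwithin{equation}{section}

\title[The variation formula for discrete surfaces]
{A Short Proof of the Variation Formula\\ for $3$-Valent Discrete Surfaces}
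\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the normal variation formula of Kotani, Naito and Omori for the area of a $3$-valent graph in Euclidean $3$-space. The first variation, the second variation and the Steiner formula are all read off from one cross product. The same setting gives short proofs that conformal harmonic surfaces are minimal, of the curvature formulas for carbon nanotubes, and of the convergence of these curvatures under Goldberg--Coxeter subdivision.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the surface theory for $3$-valent graphs in $\R^3$ which M.~Kotani, H.~Naito and T.~Omori \cite{KNO} introduced as a model of carbon networks. See \cite{Naito,Wu} for surveys and \cite{KMO,KN,KNT} for later developments. We take as its main theorem the normal variation formula \cite[Theorem~3.13]{KNO}, which expresses the first two derivatives of area through the discrete mean and Gauss curvatures. Numbers and descriptions of proofs refer to the arXiv version of January 2016.

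The original proof has two stages. The curvatures at a vertex are averages over three small triangles, and they are first identified with the curvatures of one large triangle by explicit changes of frame. The Gram determinant of the displaced triangle is then expanded. As the second fundamental form is not symmetric, the result has to be simplified by means of a separately computed formula for $K\,\fff-2H\,\sff+\tff$.

We work with the area vector in place of the Gram determinant. The first stage becomes the additivity of oriented area (Lemma~\ref{lem:large}). The second becomes the theorem of Pythagoras (Lemma~\ref{lem:area}): the normal component of the area vector is exactly the Steiner polynomial, and the tangential component supplies the extra term in the second variation. No change-of-frame matrix is computed, and the asymmetry of $\sff$ never enters. These two lemmas prove the formula (Theorem~\ref{thm:main}).

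We also reprove the three other theorems established in \cite{KNO}. They concern harmonic surfaces (Theorem~\ref{thm:harm}), the curvatures of carbon nanotubes (Theorem~\ref{thm:cnt}), and their limits under subdivision (Theorem~\ref{thm:conv}), for which we obtain a rate as well. Only definitions are taken from \cite{KNO}. One convention, on the signs of the weights in the averages, has to be made explicit; see Remark~\ref{rem:sign}.

The tools are known. Reading discrete curvatures from the oriented area of an offset is the method of W.~K.~Schief \cite{Schief} and of A.~I.~Bobenko, H.~Pottmann and J.~Wallner \cite{BPW}. T.~Hoffmann, A.~O.~Sageman-Furnas and M.~Wardetzky \cite{HSW} extended it to nonplanar quadrilaterals by projecting to a plane. Separating the tangential and normal parts of the derivative of a variation field is standard for smooth surfaces \cite[\S9]{Simon}, and the second variation of triangulated surfaces is treated in \cite{PR}. For $3$-valent graphs, the splitting \eqref{eq:split} below appears in coordinates in the work of Y.~Kabata, S.~Matsutani and Y.~Ogata \cite[Section~4]{KMO}. The half-turns of a nanotube are used in \cite{KNO} to show that its curvatures are constant; here they also determine the Weingarten map.

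\section{Classical facts on tangent planes in $\R^3$}

Let $n\in\R^3$ be a unit vector and $T=n^\perp$. The oriented area form of $T$ is $[u,v]:=\inner{u\times v}{n}$. We need only the linear algebra behind the Steiner formula for smooth surfaces.

\begin{fact}\label{fact}
Let $S\colon T\to T$ be a linear map, symmetric or not.
\begin{enumerate}
\item[(i)] For $u,v\in T$ and $t\in\R$,
\[
[u-tSu,\,v-tSv]=\det(\Id-tS)\,[u,v]=(1-t\tr S+t^2\det S)\,[u,v].
\]
\item[(ii)] In a basis $v_1,v_2$ with Gram matrix $\fff$, the matrix of $S$ is $\fff^{-1}(\inner{v_i}{Sv_j})_{i,j}$.
\end{enumerate}
\end{fact}

\section{Curvature and area of graphs in $\R^3$}

\subsection{The curvatures}

Let $X=(V,E)$ be a $3$-valent graph in which the neighbors $x_1,x_2,x_3$ of each vertex $x$ are cyclically ordered, and let $\Phi\colon V\to\R^3$ be injective. At a fixed vertex $x$ we write
\[
p_i=\Phi(x_i),\qquad e_i=p_i-\Phi(x),\qquad v_1=p_2-p_1,\qquad v_2=p_3-p_1 .
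\]
We call $\Phi$ a \emph{discrete surface} if $v_1\times v_2\neq0$ at every vertex, which is the condition for the normal of \cite{KNO} to exist. The area element, the unit normal and the tangent plane are
\[
A(x)=|v_1\times v_2|,\qquad n(x)=\frac{v_1\times v_2}{A(x)},\qquad T_x=n(x)^\perp .
\]
We often omit $x$, and put $n_i=n(x_i)$. With $\proj$ the orthogonal projection onto $T_x$, the derivatives of $\Phi$ and $n$ along the $i$-th edge are
\[
a_i=\proj e_i,\qquad b_i=\proj(n_i-n)=\proj n_i .
\]

Let $(i,j)$ be one of $(1,2),(2,3),(3,1)$, and put $A_{ij}=[a_i,a_j]$. If $A_{ij}\ne0$, the small triangle spanned by $a_i,a_j$ has the Weingarten map $a_i\mapsto-b_i$, $a_j\mapsto-b_j$. Denote half its trace by $H_{ij}$ and its determinant by $K_{ij}$. By Fact~\ref{fact}(i),
\begin{equation}\label{eq:small}
[a_i+tb_i,\,a_j+tb_j]=A_{ij}-2t\,A_{ij}H_{ij}+t^2A_{ij}K_{ij}.
\end{equation}
The products $A_{ij}H_{ij}$ and $A_{ij}K_{ij}$ thus extend continuously to $A_{ij}=0$, where we define them by \eqref{eq:small}.

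\begin{Def}[{\cite[Definition~3.5]{KNO}}]\label{def:HK}
The \emph{mean curvature} and the \emph{Gauss curvature} at $x$ are
\[
H(x)=\frac1{A}\sum_{(i,j)}A_{ij}H_{ij},\qquad K(x)=\frac1{A}\sum_{(i,j)}A_{ij}K_{ij}.
\]
\end{Def}

Let $D\colon T_x\to\R^3$ be the linear map with $D(p_i-p_j)=n_i-n_j$. Its tangential and normal parts define a linear map $S\colon T_x\to T_x$ and a vector $g\in T_x$:
\begin{equation}\label{eq:split}
Dv=-Sv+\inner{g}{v}\,n .
\end{equation}
In this notation, the fundamental forms which \cite{KNO} attaches to the large triangle $p_1p_2p_3$ are the $2\times2$ matrices
\begin{gather*}
\fff=(\inner{v_i}{v_j}),\qquad \sff=(\inner{v_i}{Sv_j}),\\
\tff=(\inner{Sv_i}{Sv_j}),\qquad \tff'=(\inner{Dv_i}{Dv_j}).
\end{gather*}

\begin{Lem}\label{lem:large}
We have $\det(\Id-tS)=1-2tH+t^2K$. That is, $H=\frac12\tr S$ and $K=\det S$.
\end{Lem}

\begin{proof}
Put $y_i=a_i+tb_i$, so that $y_2-y_1=v_1-tSv_1$ and $y_3-y_1=v_2-tSv_2$. Then
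\[
[y_1,y_2]+[y_2,y_3]+[y_3,y_1]=[y_2-y_1,\,y_3-y_1]=A\det(\Id-tS).
\]
By \eqref{eq:small}, the coefficients of $t$ and $t^2$ on the left are $-2AH$ and $AK$.
\end{proof}

\begin{Rem}\label{rem:sign}
In \cite{KNO} the weight $A_{ij}$ is printed as the square root of a Gram determinant, and degenerate small triangles are left out. This agrees with Definition~\ref{def:HK} when $\Phi(x)$ projects into the interior of the large triangle. In general, the proof of \cite[Proposition~3.8]{KNO} takes the square root to be the oriented area, and the variation formula is derived there for $H=\frac12\tr(\fff^{-1}\sff)$ and $K=\det(\fff^{-1}\sff)$. By Lemma~\ref{lem:large} and Fact~\ref{fact}(ii), these are exactly our $H$ and $K$. Section~\ref{sec:tetra} shows that the formula is false if the signs or the degenerate terms are dropped.
\end{Rem}

\subsection{Variation of area}

Let $A_t(x)$ be the area element of $\Phi+tn$ at $x$.

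\begin{Lem}\label{lem:area}
As $t\to0$,
\[
A_t/A=1-2tH+t^2K+\tfrac12t^2|g|^2+O(t^3).
\]
Moreover, $A_t/A=|1-2tH+t^2K|$ for every $t$ such that the tangent plane of $\Phi+tn$ at $x$ is parallel to $T_x$.
\end{Lem}

\begin{proof}
By definition, $A_t=|(v_1+tDv_1)\times(v_2+tDv_2)|$. The cross product is bilinear and alternating in $v_1,v_2$. It therefore equals $A$ times its value $N_t$ on a positive orthonormal basis $u_1,u_2$ of $T_x$. In the frame $u_1,u_2,n$, equation \eqref{eq:split} gives
\[
N_t=
\begin{pmatrix}1-tS_{11}\\-tS_{21}\\tg_1\end{pmatrix}\times
\begin{pmatrix}-tS_{12}\\1-tS_{22}\\tg_2\end{pmatrix}
=\begin{pmatrix}-tg_1+O(t^2)\\-tg_2+O(t^2)\\ \det(\Id-tS)\end{pmatrix}.
\]
The last entry is $d(t):=1-2tH+t^2K$ by Lemma~\ref{lem:large}. Since $d(t)=1+O(t)$,
\[
|N_t|=\sqrt{d(t)^2+t^2|g|^2+O(t^3)}=d(t)+\tfrac12t^2|g|^2+O(t^3).
\]
If the tangent planes are parallel, the first two entries of $N_t$ vanish, and $|N_t|=|d(t)|$.
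\end{proof}

The \emph{area} of $\Phi$ is $\mathcal A[\Phi]=\sum_{x\in V}A(x)$. The formulas below hold term by term, so for an infinite graph the sums may be taken over any finite set of vertices, such as a period.

\begin{Thm}[normal variation formula, {\cite[Theorem~3.13]{KNO}}]\label{thm:main}
Every discrete surface $\Phi$ satisfies
\begin{align*}
\frac{d}{dt}\Big|_{t=0}\mathcal A[\Phi+tn]&=-2\sum_{x\in V}H(x)A(x),\\
\frac{d^2}{dt^2}\Big|_{t=0}\mathcal A[\Phi+tn]&=\sum_{x\in V}\Big\{2K(x)+\tr\big(\fff^{-1}(\tff'-\tff)\big)(x)\Big\}A(x).
\end{align*}
Let $J\ni0$ be an interval, possibly $\R$, such that for $t\in J$ the tangent planes of $\Phi+tn$ are defined and parallel to those of $\Phi$. Then the Steiner formula
\[
\mathcal A[\Phi+tn]=\sum_{x\in V}\big\{1-2tH(x)+t^2K(x)\big\}A(x)
\]
holds for all $t\in J$.
\end{Thm}

\begin{proof}
By \eqref{eq:split}, the entries of $\tff'-\tff$ are $\inner{g}{v_i}\inner{g}{v_j}$. By Fact~\ref{fact}(ii), $\fff^{-1}(\tff'-\tff)$ is then the matrix of $v\mapsto\inner{g}{v}g$, whose trace is $|g|^2$. Both derivatives now follow from Lemma~\ref{lem:area}. On $J$ the same lemma gives $|1-2tH+t^2K|=A_t/A>0$. The polynomial equals $1$ at $t=0$, so it is positive throughout $J$.
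\end{proof}

\begin{Rem}
The vector $g$ is the gradient of the affine function on the large triangle with values $\inner{n_i}{n}$ at $p_i$. Thus $|g|^2$ corresponds to $|\nabla\psi|^2$ in the second variation $\int(|\nabla\psi|^2+2K\psi^2)\,dA$ of a smooth surface along $\psi n$. It is nonnegative, so the Steiner formula holds near $t=0$ if and only if $g$ vanishes at every vertex.
\end{Rem}

\subsection{Harmonic surfaces}

A discrete surface is \emph{harmonic} for positive edge weights $m$ if $m_1e_1+m_2e_2+m_3e_3=0$ at every vertex, where $m_i$ is the weight of the $i$-th edge. It is \emph{minimal} if $H\equiv0$.

\begin{Thm}[{\cite[Theorem~3.18]{KNO}}]\label{thm:harm}
A harmonic discrete surface is minimal provided that
\begin{equation}\label{eq:conf}
\inner{e_1}{e_2}=\inner{e_2}{e_3}=\inner{e_3}{e_1}
\end{equation}
at every vertex. For constant weights, \eqref{eq:conf} is equivalent to $|e_1|=|e_2|=|e_3|$.
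\end{Thm}

\begin{proof}
Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. Adding the coefficients of $t$ in \eqref{eq:small} gives
\[
-2AH=\sum[b_i,\,a_j-a_k]=\sum\det(n_i,\,e_j-e_k,\,n).
\]
By harmonicity each vertex lies in the plane of its neighbors, so every edge is tangent at both of its ends. Hence $n$ and $n_i$ are perpendicular to $e_i\neq0$. By \eqref{eq:conf}, so is $e_j-e_k$. Each determinant therefore vanishes.

For constant weights, $e_j+e_k=-e_i$ gives $|e_j|^2-|e_k|^2=-\inner{e_i}{e_j-e_k}$, which proves the equivalence.
\end{proof}

\section{Two examples}

\subsection{Tetrahedra}\label{sec:tetra}

This example serves only to justify Remark~\ref{rem:sign}. Place the vertices of the complete graph $K_4$ at the standard basis vectors $f_1,f_2,f_3$ and at $q=(s,s,s)$, with $s\ge0$ small. Let each normal point from the opposite face toward its vertex. At $q$ the three weights are equal and positive. At $f_3$, order the neighbors as $f_1,f_2,q$. The normal there is proportional to $(s,s,1-2s)$, so
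\[
A_{12}=1+O(s),\qquad A_{23}=A_{31}=-2s+O(s^2).
\]
For $s=0$ we have $a_1=b_1=f_1$, $a_2=b_2=f_2$, $a_3=0$ and $b_3=-(f_1+f_2)/\sqrt3$. Then \eqref{eq:small} gives
\[
A_{23}H_{23}=A_{31}H_{31}=-\frac1{2\sqrt3}.
\]
The vertices $f_1$ and $f_2$ behave in the same way. Omitting degenerate triangles at $s=0$ deletes six negative terms from $\sum_xH(x)A(x)$. Using the weights $|A_{ij}|$ for small $s>0$ reverses the signs of these six terms. Either change alters the sum, and so contradicts the first formula of Theorem~\ref{thm:main}.

\subsection{Carbon nanotubes}

Identify $\R^2$ with $\C$ and $\R^3$ with $\C\times\R$, and put $\omega=e^{\pi\ii/3}$. Consider the regular hexagonal lattice with edge length $\lambda$ and periods $\alpha_1=\sqrt3\lambda$, $\alpha_2=\omega\alpha_1$, in which the vertex $0$ has the neighbors
\[
\xi_1=-(\alpha_1+\alpha_2)/3,\qquad \xi_2=\xi_1+\alpha_1,\qquad \xi_3=\xi_1+\alpha_2 .
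\]
Neighbors are ordered counterclockwise at every vertex. For a nonzero $c=(c_1,c_2)\in\mathbb Z^2$, put $\gamma=c_1\alpha_1+c_2\alpha_2$ and $r=|\gamma|/2\pi$. The \emph{carbon nanotube} $\cnt(\lambda,c)$ of radius $r$ is the quotient of the lattice by $\mathbb Z\gamma$, realized by
\begin{equation}\label{eq:wrap}
\Phi(y)=r\,(e^{\ii\theta},h),\qquad\text{where }\ \theta+\ii h=2\pi y/\gamma,\quad \theta,h\in\R .
\end{equation}
We consider those $c$ for which the normal is defined.

\begin{Prop}\label{prop:cnt}
Write $n(0)=(\nu,\zeta)\in\C\times\R$. At every vertex of $\cnt(\lambda,c)$,
\[
H=-\frac{(1+\zeta^2)\re\nu}{2r},\qquad K=\frac{\zeta^2|\nu|^2}{r^2}.
\]
\end{Prop}

\begin{proof}
Write $p_j=\Phi(\xi_j)=(w_j,z_j)$. The half-turn $y\mapsto\xi_j-y$ preserves the lattice with its cyclic orders, and exchanges $0$ and $\xi_j$. Under \eqref{eq:wrap} it becomes the proper rigid motion
\[
(w,z)\longmapsto(w_j\bar w/r,\;z_j-z).
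\]
Every edge has such a half-turn, so $H$ and $K$ are constant. Applying the linear part to $n(0)$ gives $n_j=(\bar\nu w_j/r,\,-\zeta)$. Hence, if $P\colon T_0\to\C$ is the horizontal projection,
\[
Dv=(\bar\nu Pv/r,\,0),\qquad S=-r^{-1}P^*\bar\nu P .
\]
So $S$ has the same trace and determinant as the real linear map $-r^{-1}\bar\nu PP^*$ of $\C$. The map $PP^*w=w-\inner{w}{\nu}\nu$ is diagonal in an orthonormal basis, with entries $1$ and $1-|\nu|^2=\zeta^2$. In that basis, multiplication by $\bar\nu$ has both diagonal entries $\re\nu$ and determinant $|\nu|^2$. Now apply Lemma~\ref{lem:large}.
\end{proof}

To express this through $c$, put
\[
C_j=\frac{\pi c_j}{c_1^2+c_1c_2+c_2^2},\qquad T_1=-(C_1+2C_2),\qquad T_2=2C_1+C_2,
\]
and define real numbers $m_x,m_y,m_z$ by
\begin{align*}
m_x+\ii m_y&=C_1e^{-\ii C_2/2}\sin\frac{T_2}2-C_2e^{-\ii C_1/2}\sin\frac{T_1}2,\\
m_z&=\sin\frac{T_1}2\,\sin\frac{T_2}2\,\sin\frac{T_1+T_2}2 .
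\end{align*}

\begin{Thm}[{\cite[Theorem~4.9]{KNO}}]\label{thm:cnt}
The curvatures of $\cnt(\lambda,c)$ are the constants
\[
H=-\frac{m_x}{2r}\cdot\frac{m_x^2+m_y^2+\frac83m_z^2}{(m_x^2+m_y^2+\frac43m_z^2)^{3/2}},\qquad
K=\frac{4m_z^2(m_x^2+m_y^2)}{3r^2(m_x^2+m_y^2+\frac43m_z^2)^2}.
\]
For $c_1=c_2$ they reduce to $H=-\cos(C_1/2)/(2r)$ and $K=0$.
\end{Thm}

\begin{proof}
We have $2\pi\alpha_1/\gamma=T_2-\ii\sqrt3C_2$ and $2\pi\alpha_2/\gamma=-T_1+\ii\sqrt3C_1$. The angles $\theta$ of $\xi_1,\xi_2,\xi_3$ are thus $-C_1-C_2$, $C_1$, $C_2$, and
\begin{align*}
v_1&=r\big(2\ii e^{-\ii C_2/2}\sin(T_2/2),\;-\sqrt3C_2\big),\\
v_2&=r\big(-2\ii e^{-\ii C_1/2}\sin(T_1/2),\;\sqrt3C_1\big).
\end{align*}
From $(w,z)\times(w',z')=(\ii(zw'-z'w),\,\im(\bar ww'))$ and $C_1-C_2=T_1+T_2$ we get
\[
v_1\times v_2=2\sqrt3\,r^2\big(m_x+\ii m_y,\;2m_z/\sqrt3\big).
\]
Normalize this vector and substitute it in Proposition~\ref{prop:cnt}. If $c_1=c_2$, then $m_z=0$ and $m_x+\ii m_y=2C_1\sin(\pi/2c_1)\,e^{-\ii C_1/2}$, so $n(0)=(e^{-\ii C_1/2},0)$.
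\end{proof}

\section{Convergence under Goldberg--Coxeter subdivision}

\begin{Def}[{\cite[Definition~6.5]{KNO}}]
For integers $k>0$ and $\ell\ge0$, the \emph{$(k,\ell)$-subdivision} of $\cnt(\lambda,c)$ is $\cnt(\lambda',c')$, where
\[
\lambda'=\frac{\lambda}{|k+\ell\omega|},\qquad c_1'+c_2'\omega=(k+\ell\omega)(c_1+c_2\omega).
\]
\end{Def}

Subdivision preserves the radius $r=\sqrt3\lambda|c_1+c_2\omega|/2\pi$. Unless $(k,\ell)=(1,0)$, it divides $\lambda$ by at least $\sqrt3$.

\begin{Thm}[cf.\ {\cite[Theorem~6.7]{KNO}}]\label{thm:conv}
As $\varepsilon=\lambda/r\to0$, the curvatures of $\cnt(\lambda,c)$ satisfy
\[
rH=-\tfrac12+O(\varepsilon^2),\qquad r^2K=O(\varepsilon^2),
\]
with absolute implied constants. In particular, $H\to-1/(2r)$ and $K\to0$ along any sequence of successive subdivisions with indices other than $(1,0)$.
\end{Thm}

\begin{proof}
The points $\theta_j+\ii h_j=2\pi\xi_j/\gamma$ form a counterclockwise equilateral triangle on the circle of radius $\varepsilon$ about $0$. By \eqref{eq:wrap}, $p_j/r=(1,\theta_j,h_j)+O(\varepsilon^2)$ in $\R^3$. Hence
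\[
r^{-2}\,v_1\times v_2=\tfrac{3\sqrt3}{2}\,\varepsilon^2\,(1,0,0)+O(\varepsilon^3),
\]
and $\delta:=|n(0)-(1,0,0)|=O(\varepsilon)$. Since $\zeta^2\le\delta^2$ and $\re\nu=1-\delta^2/2$, Proposition~\ref{prop:cnt} gives both estimates.
\end{proof}

\end{document}
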